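\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{ddd}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{kor}[equation]{Corollary}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\orb}{Or}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
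\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Vcyc}{\mathbf{VCyc}}
\newcommand{\FDC}{\mathbf{FDC}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\catperf}{\mathrm{Cat}^{\mathrm{perf}}_\infty}
\newcommand{\uE}{\underline{E}}
\newcommand{\sslash}{/\!\!/}
\newcommand{\rprod}{{\textstyle\prod^{\infty}_{B}}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}

\title{A short proof of split injectivity for A-theoretic assembly maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bunke, Kasprowski and Winges on the split injectivity of the $A$-theoretic assembly map for linear groups and subgroups of virtually connected Lie groups with a finite-dimensional classifying space for proper actions.

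The proof needs neither coarse homology theories nor the compatibility of $K$-theory with infinite products. It also shows that the group need not be finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group. Every principal $G$-bundle $P$ determines a functor $\bA_P\colon\orb(G)\to\Sp$, $S\mapsto\bA(P\times_G S)$, where $\bA$ is nonconnective $A$-theory. We give a direct proof of the following three theorems. A map of spectra is called split injective if it has a left inverse.

\begin{theorem}\label{thm:linear}
Suppose that
\begin{enumerate}
\item there is a finite-dimensional model for $\uE G$;
\item $G$ embeds into $GL_n(R)$ for a commutative ring $R$, or into a virtually connected Lie group.
\end{enumerate}
Then the assembly map
\[ \colim_{\orb_\Fin(G)}\bA_P\to\bA_P(*)\simeq\bA(P/G) \]
is split injective.
\end{theorem}

\begin{theorem}\label{thm:vcyc}
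For every group $G$, the relative assembly map
\[ \colim_{\orb_\Fin(G)}\bA_P\to\colim_{\orb_\Vcyc(G)}\bA_P \]
to the family of virtually cyclic subgroups is split injective.
\end{theorem}

Let $\cF$ be a family of subgroups of $G$ which contains the family $\Fin$ of finite subgroups.

\begin{theorem}\label{thm:fdc}
Suppose that
\begin{enumerate}
\item there is a finite-dimensional model for $\uE G$;
\item for every finitely generated $Q$ in $\cF$, the metric family $\{F\backslash Q\mid F\leq Q\text{ finite}\}$ has finite decomposition complexity.
\end{enumerate}
Then the relative assembly map
\[ \colim_{\orb_\Fin(G)}\bA_P\to\colim_{\orb_\cF(G)}\bA_P \]
is split injective.
\end{theorem}

These results are due to Bunke, Kasprowski and Winges \cite[Theorems~1.1--1.3]{BKW}, who state the first for finitely generated groups and the third for their family $\FDC$. The versions for discrete rings go back to \cite{CP95,Bar03,BR07,RTY14,Kas15,Kas16}.

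The proof in \cite{BKW} builds an equivariant coarse homology theory from controlled retractive spaces and equips it with transfers. It shows that this theory is strongly additive, using that $K$-theory commutes with infinite products \cite{KW19}. It then invokes the injectivity theorem of \cite{BEKW20}, which in turn rests on a vanishing theorem for cones over Rips complexes \cite{BEKW19}. The generalization to coefficients in left-exact $\infty$-categories \cite{BCKW25} follows the same route.

We use none of these constructions or theorems. Instead, we write $\bA_P$ as $K$-theory with coefficients in a stable $\infty$-category $\cC$ with $G$-action, and vary the coefficients. The argument has two steps.
\begin{enumerate}
\item For the groups in question, the assembly map with coefficients in $\cC^T=\prod_T\cC$ is an equivalence whenever the $G$-set $T$ has finite stabilizers. The cofiber of the assembly map is a localizing invariant of the coefficients, so the Mayer--Vietoris argument needed here comes down to splitting a product along a subset of its index set.
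\item We map $\cC$ to the categories $\cC^{Y_n}$, where $Y_n$ is the set of $n$-simplices of a model for $\uE G$. On the source of the assembly map, it is enough to find a retraction of the resulting map. For this the canonical map $\bK(\prod\cC_i)\to\prod\bK(\cC_i)$ suffices, whether or not it is an equivalence.
\end{enumerate}
Besides general $\infty$-category theory and equivariant homotopy theory, we quote three facts: $K$-theory is a finitary localizing invariant; $A$-theory is the $K$-theory of parametrized spectra; and Kasprowski's theorem on the large-scale geometry of linear groups (Theorem~\ref{thm:kas}). The last involves no $K$-theory and is also an input of the original proof.

Several ideas are borrowed. The second step is a form of the descent principle of Carlsson and Pedersen \cite{CP95}, whose version for finite-dimensional $\uE G$ is due to Kasprowski \cite{Kas15}; see also \cite{BEKW20}. Proving injectivity by enlarging the coefficients is Higson's strategy for the Baum--Connes assembly map \cite{Hig00}. The first step is an algebraic relative of the theorem of Guentner, Willett and Yu on dynamical complexity \cite{GWY}. Treating all scales at once in a product modulo a sum, and concluding with the diagonal map, is a device from \cite{RTY14,BEKW19}; compare also \cite{BKW26}. Finite subgroups are handled at a given scale as in \cite{Kas16}, and the reductions in Corollary~\ref{kor:groups} follow \cite{Kas16} and \cite[Section~2]{BEKW20}. The simplification lies in running the Mayer--Vietoris argument on the coefficients (Proposition~\ref{prop:mv}) and in the retraction provided by Lemma~\ref{lem:hat}.

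The proof applies verbatim to every spectrum-valued finitary localizing invariant and to arbitrary coefficients $\cC$. We claim no priority for this generality: D\"unzinger has developed an approach to split injectivity for such invariants through equivariant localizing motives, which we know from the account in \cite{BD26}. Theorem~\ref{thm:fdc} can also be substituted for the use of coarse $A$-homology in the proof of the result on relatively hyperbolic groups \cite[Theorem~1.4]{BKW}. We do not reprove the statements on CP-functors and Mackey functors \cite[Theorems~5.17 and~1.5]{BKW}, which are not needed here.

Section~\ref{sec:coeff} collects formal properties of assembly maps with coefficients. The two steps above are carried out in Sections~\ref{sec:vanishing} and~\ref{sec:splitting}, and the theorems are deduced in Section~\ref{sec:proofs}.

\section{Assembly maps with coefficients}\label{sec:coeff}

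\subsection{The cofiber of the assembly map}

Let $\catperf$ be the $\infty$-category of small idempotent complete stable $\infty$-categories, and let $\bK\colon\catperf\to\Sp$ be nonconnective $K$-theory. All we use about $\bK$ is that it is a finitary localizing invariant \cite[Section~9]{BGT13}. That is, it preserves filtered colimits, and for every fully faithful $\cA\to\cB$ with cofiber $\cB/\cA$ it sends $\cA\to\cB\to\cB/\cA$ to a cofiber sequence. In particular, it preserves direct sums.

By Elmendorf's theorem we regard $G$-CW-complexes as presheaves of spaces on $\orb(G)$. Every functor $M\colon\orb(G)\to\Sp$ extends uniquely to a colimit-preserving functor on $G$-CW-complexes. We have $M(E_\cF G)\simeq\colim_{\orb_\cF(G)}M$, and the assembly maps are induced by the maps $\uE G\to E_\cF G\to *$; see \cite{DL98}.

A \emph{$G$-category} is a functor $\mathrm{B}G\to\catperf$. Limits and colimits of $G$-categories are formed on underlying categories. For a $G$-set $S$, let $S\sslash G\to\mathrm{B}G$ be its action groupoid.

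\begin{ddd}
For a $G$-category $\cA$, put
\[ \bK_\cA(S):=\bK\big(\colim_{S\sslash G}\cA\big),\qquad
\Phi_G(\cA):=\cofib\big(\bK_\cA(\uE G)\to\bK_\cA(*)\big). \]
\end{ddd}

The first formula sends disjoint unions to sums, so it describes the extension of its restriction to $\orb(G)$ on all $G$-sets. Note that $\bK_\cA(G/H)\simeq\bK(\cA_{hH})$, and that $\Phi_G$ vanishes if $G$ is finite.

Let $H$ be a subgroup of $G$, and let $\ind_H^G$ denote left Kan extension along $\mathrm{B}H\to\mathrm{B}G$.

\begin{lem}\label{lem:phi}\mbox{}
\begin{enumerate}
\item\label{it:loc} $\Phi_G$ preserves filtered colimits and direct sums. If $\cA\to\cB$ is a fully faithful map of $G$-categories, then $\Phi_G(\cA)\to\Phi_G(\cB)\to\Phi_G(\cB/\cA)$ is a cofiber sequence.
\item\label{it:res} For a $G$-category $\cA$, the cofiber of $\bK_\cA(G/H\times\uE G)\to\bK_\cA(G/H)$ is $\Phi_H(\cA)$.
\item\label{it:ind} For an $H$-category $\cB$, we have $\Phi_G(\ind_H^G\cB)\simeq\Phi_H(\cB)$.
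\end{enumerate}
\end{lem}

\begin{proof}
The functor $(-)_{hH}$ preserves colimits. It also preserves fully faithful functors, because $\cA_{hH}$ is generated as a thick subcategory by the images of the objects of $\cA$, and the mapping spectrum between the images of $a$ and $b$ is $\bigoplus_{h\in H}\map_\cA(a,hb)$. Hence each functor $\cA\mapsto\bK_\cA(G/H)$ has the properties in \eqref{it:loc}. These properties pass to colimits of functors, and so to $\Phi_G$.

The equivalences of groupoids $(G\times_HS)\sslash G\simeq S\sslash H$ for $H$-sets $S$, and $S\sslash G\times_{\mathrm{B}G}\mathrm{B}H\simeq S\sslash H$ for $G$-sets $S$, give natural equivalences
\[ \bK_\cA(G\times_HX)\simeq\bK_{\cA|_H}(X)\quad\text{and}\quad\bK_{\ind_H^G\cB}(X)\simeq\bK_\cB(X|_H). \]
Since $\uE G|_H$ is a model for $\uE H$, these imply \eqref{it:res} and \eqref{it:ind}.
\end{proof}

\subsection{\texorpdfstring{$A$}{A}-theory as a special case}

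Finite retractive spaces over a space $X$ model the finite cell complexes in the $\infty$-category of pointed spaces parametrized by $X$. After stabilization and idempotent completion, one obtains $\Fun(X,\Sp)^\omega\simeq\colim_X\Sp^\omega$. This gives the standard natural equivalence $\bA(X)\simeq\bK(\colim_X\Sp^\omega)$. The space $P\times_GS$ represents the colimit of $P$ over $S\sslash G$, so
\begin{equation}\label{eq:A}
\bA_P\simeq\bK_\cC\qquad\text{for the $G$-category}\quad\cC:=\colim_P\Sp^\omega .
\end{equation}
This comparison of definitions is recorded, in the language of left-exact $\infty$-categories, in \cite[Example~1.9 and Corollary~7.71]{BCKW25}.

\section{Vanishing for product coefficients}\label{sec:vanishing}

\subsection{Negligible pairs}

Let $\Lambda$ be the directed set of nonempty finite subsets of $G$. A \emph{$G$-pair} $(T,Z)$ is a $G$-set $T$ with a subset $Z$, which need not be invariant. A \emph{map of pairs} $f\colon(T,Z)\to(T',Z')$ is a $G$-map such that $f(Z)\subseteq BZ'$ for some $B\in\Lambda$.

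Let $\cC$ be a $G$-category. We give $\cC^T:=\Fun(T,\cC)$ the conjugation action, so that $(gc)_t=g\,c_{g^{-1}t}$. The support of $c$ is the set of all $t$ with $c_t\not\simeq0$. Let
\[ \cC(T,Z)\subseteq\cC^T \]
be the full subcategory of objects whose support lies in $BZ$ for some $B\in\Lambda$. It is thick and $G$-invariant, and hence a $G$-category.

If a map of pairs $f$ is injective on $Z$, then it has finite fibers on each $BZ$. Summation over the fibers therefore defines a map of $G$-categories $f_!\colon\cC(T,Z)\to\cC(T',Z')$. It is a restriction of the left Kan extension functor $\Ind(\cC)^T\to\Ind(\cC)^{T'}$, so commutative diagrams of such maps induce commutative diagrams of $G$-categories.

\begin{ddd}\mbox{}
\begin{enumerate}
\item A $G$-pair $(S,W)$ is \emph{negligible} if $\Phi_G(\cC(T,Z))\simeq0$ for every $G$-category $\cC$ and every $G$-pair $(T,Z)$ which maps to $(S,W)$ and for which $T$ has finite stabilizers.
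\item The group $G$ has \emph{property} (V) if the $G$-pair $(*,*)$ is negligible.
\end{enumerate}
\end{ddd}

A pair which maps to a negligible pair is negligible, and so is the empty pair. Finite groups have property (V). If $G$ has property (V), then $\Phi_G(\cC^T)\simeq0$ for every $G$-set $T$ with finite stabilizers.

\begin{lem}\label{lem:finite}
If $W$ is finite and all stabilizers of $S$ have property {\rm(V)}, then $(S,W)$ is negligible.
\end{lem}

\begin{proof}
Let $u\colon(T,Z)\to(S,W)$ be a map of pairs, where $T$ has finite stabilizers. For $s\in S$, put $T_s:=u^{-1}(s)$ and let $\cA_s\subseteq\cC(T,Z)$ consist of the objects supported in $T_s$. Every object of $\cC(T,Z)$ is supported over finitely many points of $S$. Hence the inclusions induce an equivalence of $G$-categories
\[ \bigoplus_{[s]\in G\backslash S}\ind_{G_s}^G\cA_s\xrightarrow{\ \simeq\ }\cC(T,Z). \]
Moreover, $\cA_s$ is the filtered union of the $G_s$-categories $\cC(T_s,T_s\cap BZ)$ for $B\in\Lambda$, on which $\Phi_{G_s}$ vanishes by assumption. Now apply Lemma~\ref{lem:phi}, parts \eqref{it:loc} and \eqref{it:ind}.
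\end{proof}

\subsection{The Mayer--Vietoris argument}

Let $(S,W)$ be a $G$-pair.

\begin{prop}\label{prop:mv}
Suppose that for every $B\in\Lambda$ there are negligible pairs $(S_j,W_j)$ and $G$-maps $f_j\colon S_j\to S$, for $j=0,1$, such that
\begin{enumerate}
\item $f_j$ is injective on $BW_j$;
\item $W\subseteq f_0(W_0)\cup f_1(W_1)$.
\end{enumerate}
Then $(S,W)$ is negligible.
\end{prop}

\begin{proof}
Let $u\colon(T,Z)\to(S,W)$ be a map of pairs, where $T$ has finite stabilizers, and put $\cA:=\cC(T,Z)$. Choose $A_0\in\Lambda$ with $u(Z)\subseteq A_0W$. The hypothesis passes from $W$ to $A_0W$: take the data for $BA_0$ and replace $W_j$ by $A_0W_j$. So we may assume that $u(Z)\subseteq W$.

\emph{Step 1: one square for each $B$.}
Write $(S_{B,j},W_{B,j})$ for the pairs given for $B$. For $J\subseteq\{0,1\}$, let $T_{B,J}$ be the fiber product over $S$ of $T$ and the $S_{B,j}$ with $j\in J$. It has finite stabilizers since it maps to $T$. For $A\in\Lambda$ put
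\[ Z^A_{B,J}:=\{(t,(s_j)_{j\in J})\in T_{B,J}\mid t\in AZ,\ s_j\in AW_{B,j}\text{ for all }j\in J\}. \]
If $A\subseteq B$, then condition (1) shows that $Z^A_{B,J}$ projects injectively to $T$. Identifying these sets with their images and using condition (2), we have
\begin{equation}\label{eq:cover}
Z^A_{B,\emptyset}=AZ=Z^A_{B,\{0\}}\cup Z^A_{B,\{1\}},\qquad
Z^A_{B,\{0,1\}}=Z^A_{B,\{0\}}\cap Z^A_{B,\{1\}} .
\end{equation}
As $J$ varies, the $G$-categories
\[ \cA_{B,J}:=\cC(T_{B,J},Z^B_{B,J}) \]
form a commutative square under pushforward along the projections. Its terminal corner is $\cA_{B,\emptyset}=\cA$. For $j\in J$, the pair $(T_{B,J},Z^B_{B,J})$ maps to the negligible pair $(S_{B,j},W_{B,j})$. Therefore
\begin{equation}\label{eq:corners}
\Phi_G(\cA_{B,J})\simeq0\qquad\text{for }J\neq\emptyset .
\end{equation}

\emph{Step 2: a pushout square.}
For a family $(X_B)_{B\in\Lambda}$ of spectra or of $G$-categories, write $\rprod X_B:=\colim_{A\in\Lambda}\prod_{B\supseteq A}X_B$. Extension by zero identifies
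\[ \cQ_J:=\colim_{A\in\Lambda}\ \prod_{B\supseteq A}\cC^{Z^A_{B,J}} \]
with a full subcategory of $\rprod\cA_{B,J}$. This subcategory is $G$-invariant because $gZ^A_{B,J}=Z^{gA}_{B,J}$. We obtain a square of $G$-categories
\[\begin{tikzcd}
\cQ_{\{0,1\}}\ar[r]\ar[d] & \cQ_{\{0\}}\ar[d]\\
\cQ_{\{1\}}\ar[r] & \cQ_\emptyset .
\end{tikzcd}\]
We claim that both horizontal functors are fully faithful and that the induced functor between their cofibers is an equivalence. This can be checked on underlying categories and, as the colimit is filtered, for each $A$ separately. For fixed $A$, \eqref{eq:cover} shows that both functors are inclusions of direct factors, with the same complement
\[ \prod_{B\supseteq A}\cC^{\,Z^A_{B,\{0\}}\setminus Z^A_{B,\{1\}}}. \]
This proves the claim. By Lemma~\ref{lem:phi}\eqref{it:loc}, the spectra $\Phi_G(\cQ_J)$ form a pushout square.

\emph{Step 3: the diagonal.}
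Since $\Phi_G$ preserves filtered colimits, the projections to the factors induce a map of squares
\[ \Phi_G(\cQ_J)\to\Phi_G\big(\rprod\cA_{B,J}\big)\to\rprod\Phi_G(\cA_{B,J}). \]
Its source is a pushout square, and by \eqref{eq:corners} its target vanishes for $J\neq\emptyset$. Its component at $J=\emptyset$ therefore factors through a pushout of zero spectra, and so is null.

Since $Z^A_{B,\emptyset}=AZ$, the diagonal $\cA\to\rprod\cA$ takes values in $\cQ_\emptyset$. It follows that the diagonal $\Phi_G(\cA)\to\rprod\Phi_G(\cA)$ is null. On homotopy groups this is the diagonal
\[ \pi_*\Phi_G(\cA)\to\colim_{A\in\Lambda}\prod_{B\supseteq A}\pi_*\Phi_G(\cA), \]
which is injective. Hence $\Phi_G(\cA)\simeq0$.
\end{proof}

\begin{kor}\label{kor:local}
If all finitely generated subgroups of $G$ have property {\rm(V)}, then so does $G$.
\end{kor}

\begin{proof}
Given $B\in\Lambda$, let $H:=\langle B\rangle$. The pair $(G/H,\{eH\})$ is negligible by Lemma~\ref{lem:finite}, and $G/H\to*$ is injective on $B\{eH\}=\{eH\}$. Apply Proposition~\ref{prop:mv} to $(*,*)$, taking the second pair to be empty.
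\end{proof}

\subsection{Finite decomposition complexity}

We recall the definition from \cite{GTY13}. Let $\fD_0$ be the class of families of metric spaces of uniformly bounded diameter. A family belongs to $\fD_{\gamma+1}$ if, for every $r>0$, each member $X$ can be written as $X_0\cup X_1$, and each $X_j$ as a union of pieces at pairwise distance greater than $r$, such that for $j=0,1$ the family of all pieces of all the $X_j$ belongs to $\fD_\gamma$. At limit ordinals one takes unions. A family has \emph{finite decomposition complexity} (FDC) if it belongs to some $\fD_\gamma$.

Let $Q$ be a finitely generated group with word length $|\cdot|$. Every $Q$-orbit carries the metric $d(x,y):=\min\{|q|\mid qx=y\}$. Inversion identifies $Q/F$ with the quotient $F\backslash Q$ of the left-invariant word metric. Let $\phi\colon G\to Q$ be a homomorphism.

\begin{prop}\label{prop:fibering}
Suppose that
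\begin{enumerate}
\item the family $\{F\backslash Q\mid F\leq Q\text{ finite}\}$ has FDC;
\item $\phi^{-1}(F)$ has property {\rm(V)} for every finite subgroup $F$ of $Q$.
\end{enumerate}
Then $G$ has property {\rm(V)}.
\end{prop}

\begin{proof}
Let $(S,W)$ be a $Q$-pair such that $S$ has finite stabilizers and the nonempty intersections of $W$ with the $Q$-orbits form a family in $\fD_\gamma$. We show by induction on $\gamma$ that $(S,W)$ is negligible when regarded as a $G$-pair via $\phi$. There is nothing to prove at limit ordinals. In the other cases we fix $B\in\Lambda$ and verify the hypothesis of Proposition~\ref{prop:mv}.

Let $\gamma=0$. There are a finite set $D\subseteq Q$ and points $(x_i)_{i\in I}$ in distinct orbits such that $W\subseteq\bigcup_iDx_i$. Put $C:=\phi(B)D$, and let $F_i$ be the subgroup generated by $Q_{x_i}\cap C^{-1}C$. The groups $F_i$ are finite, and only finitely many different ones occur, since $C$ is finite. Put
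\[ S_0:=\coprod_{i\in I}Q/F_i,\qquad W_0:=\coprod_{i\in I}DF_i/F_i,\qquad f_0(qF_i):=qx_i . \]
Then $W\subseteq f_0(W_0)$. If $cx_i=c'x_i$ with $c,c'\in C$, then $c^{-1}c'\in F_i$; so $f_0$ is injective on $BW_0$. Identifying the summands with equal $F_i$ maps $(S_0,W_0)$ to a pair whose distinguished subset is finite and whose $G$-stabilizers are preimages of finite subgroups of $Q$. By Lemma~\ref{lem:finite}, $(S_0,W_0)$ is negligible. We take $(S_1,W_1)$ to be empty.

Now suppose that the family belongs to $\fD_{\gamma+1}$. Decompose it for some $r>0$ which bounds the word length on $\phi(B^{-1}B)$, and let $(U_i)_{i\in I_j}$, for $j=0,1$, be the two resulting families of pieces. Put
\[ S_j:=S\times I_j,\qquad W_j:=\bigcup_{i\in I_j}U_i\times\{i\}, \]
with $Q$ acting trivially on $I_j$, and let $f_j$ be the projection. The nonempty intersections of $W_j$ with the orbits are the pieces $U_i$, so $(S_j,W_j)$ is negligible by induction. Clearly $W=f_0(W_0)\cup f_1(W_1)$. Suppose that $bx=b'x'$ with $b,b'\in B$, $x\in U_i$, $x'\in U_{i'}$ and $i,i'\in I_j$. Then $x$ and $x'$ lie in the same orbit at distance at most $r$, so $i=i'$. Hence $f_j$ is injective on $BW_j$. This completes the induction.

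By assumption (1), we may take $S=W=\coprod_FQ/F$, where $F$ runs through the finite subgroups of $Q$. Every $G$-set with finite stabilizers maps to $S$, because $G/H$ maps to $Q/\phi(H)$. So $G$ has property (V).
\end{proof}

\subsection{Linear groups and Lie groups}

The geometric input is the following theorem, which builds on the work of Guentner, Tessera and Yu.

\begin{theorem}[{Kasprowski \cite[Theorem~4.3]{Kas16}}]\label{thm:kas}
Let $R$ be a commutative ring with trivial nilradical, and let $Q$ be a finitely generated subgroup of $GL_n(R)$. Then $\{F\backslash Q\mid F\leq Q\text{ finite}\}$ has FDC.
\end{theorem}

\begin{kor}\label{kor:groups}
The following groups have property {\rm(V)}:
\begin{enumerate}
\item virtually solvable groups;
\item subgroups of $GL_n(R)$ for a commutative ring $R$;
\item subgroups of virtually connected Lie groups.
\end{enumerate}
\end{kor}

\begin{proof}
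By Corollary~\ref{kor:local}, we may assume in each case that the group $G$ is finitely generated. By Proposition~\ref{prop:fibering} and Theorem~\ref{thm:kas}, it then suffices to find a homomorphism from $G$ to a general linear group over a reduced commutative ring such that the preimages of finite subgroups have property (V).

(1) We show by induction on $\ell$ that property (V) holds for all groups with a finite-index solvable subgroup of derived length at most $\ell$. For $\ell=0$ the group is finite. For $\ell>0$, choose such a subgroup $G_0$ which is normal in $G$. The quotient $G/[G_0,G_0]$ is finitely generated and virtually abelian, so it embeds into some $GL_m(\mathbb{Q})$. The preimage of a finite subgroup contains $[G_0,G_0]$ with finite index, and the induction hypothesis applies to it.

(2) We may assume that $R$ is finitely generated, so that its nilradical $\mathfrak{n}$ is a nilpotent ideal. The kernel of $G\to GL_n(R/\mathfrak{n})$ lies in the nilpotent group $1+M_n(\mathfrak{n})$. So the preimages of finite subgroups are covered by (1).

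(3) Use the adjoint representation of the Lie group. Its kernel meets the identity component in the center of that component, and is therefore virtually abelian. Again (1) applies to the preimages of finite subgroups.
\end{proof}

\section{Splitting the assembly map}\label{sec:splitting}

Fix a $G$-category $\cC$, and put $\cO:=\orb_\Fin(G)$. For a $G$-set $T$ we abbreviate
\[ M[T]:=\bK_{\cC^T}\colon\orb(G)\to\Sp,\qquad M:=M[*]=\bK_\cC . \]
Restriction makes $M[T]$ a contravariant functor of $T$.

\subsection{Comparison with Bredon cohomology}

We do not compute $M[T]$, even on $\cO$. We only map it to a functor which is a cohomology theory in $T$.

\begin{lem}\label{lem:hat}
There are a contravariant functor $X\mapsto\widehat M[X]$ from $G$-CW-complexes to $\Fun(\cO,\Sp)$ which sends colimits to limits, and maps $c_T\colon M[T]|_\cO\to\widehat M[T]$, natural in the $G$-set $T$, such that
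\begin{enumerate}
\item $c_*$ is an equivalence;
\item $\widehat M[*]\to\widehat M[\uE G]$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
For a finite group $H\leq G$ and a $G$-set $T$, we want to put
\begin{equation}\label{eq:hat}
\widehat M[T](G/H)=\lim_{L\subseteq T}\bK\big((\cC^L)_{hH}\big)\simeq\prod_{O\in H\backslash T}\bK\big((\cC^O)_{hH}\big).
\end{equation}
Here $L$ runs through the finite $H$-invariant subsets, and the equivalence holds because $\cC^L$ is the finite sum of the $\cC^O$ with $O\subseteq L$. We make this functorial by a Kan extension.

Consider the ordinary category of triples $(S,T,L)$, where $S\in\cO$, $T$ is a $G$-set, and $L=(L_s)_{s\in S}$ is a family of subsets of $T$ with $gL_s=L_{gs}$. A morphism $(S,T,L)\to(S',T',L')$ consists of $G$-maps $f\colon S\to S'$ and $v\colon T'\to T$ such that $v(L'_{f(s)})\subseteq L_s$ for all $s$. It induces a functor $S\sslash G\to S'\sslash G$ over $\mathrm{B}G$ and restriction functors $\cC^{L_s}\to\cC^{L'_{f(s)}}$. Thus we have a functor
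\[ D(S,T,L):=\bK\big(\colim_{s\in S\sslash G}\cC^{L_s}\big). \]
Its value on the constant family $L_s=T$ is $M[T](S)$.

Let $\cE$ be the full subcategory of triples for which all $L_s$ are finite. The projection $p\colon\cE\to\cO\times(G\Set)^\op$ is a cartesian fibration: the cartesian lift of $(f,v)$ with target $(S',T',L')$ is given by $L_s:=v(L'_{f(s)})$. Define $\widehat M[T](S)$ to be the value at $(S,T)$ of the right Kan extension of $D|_\cE$ along $p$. The restriction maps $M[T](S)\to D(S,T,L)$ are natural on $\cE$, and we let $c$ be their adjoint.

A right Kan extension along a cartesian fibration is computed by limits over the fibers. The fiber of $p$ over $(G/H,T)$ is the poset of finite $H$-invariant subsets of $T$, ordered by reverse inclusion. This gives \eqref{eq:hat}, and (1) follows by taking $T=*$.

By \eqref{eq:hat}, $\widehat M[-]$ sends disjoint unions of $G$-sets to products. It therefore extends uniquely to a functor on $G$-CW-complexes which sends colimits to limits. For fixed $H$, formula \eqref{eq:hat} defines a functor on all $H$-sets $T$, and this extends to $H$-CW-complexes in the same way. As restriction to $H$ preserves colimits, $\widehat M[X](G/H)$ is the value of the latter extension on $X|_H$. Now (2) follows because $\uE G$ is $H$-contractible for every finite $H$.
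\end{proof}

\subsection{Descent}

Let $\cF$ be a family of subgroups of $G$ which contains $\Fin$.

\begin{theorem}\label{thm:descent}
Suppose that every group in $\cF$ has property {\rm(V)}, and that one of the following holds:
\begin{enumerate}
\item[(a)] there is a finite-dimensional model for $\uE G$;
\item[(b)] for every $H$ in $\cF$ there is a finite $H$-CW-model for $\uE H$.
\end{enumerate}
Then $\bK_\cC(\uE G)\to\bK_\cC(E_\cF G)$ is split injective.
\end{theorem}

\begin{proof}
In case (a), let $d$ be the dimension of a finite-dimensional model. In case (b), let $d=\infty$. Let $I$ be the category of the ordered sets $[n]$ with $n\leq d$ and injective monotone maps. In case (a), limits over $I$ are finite limits.

Put $Y_0:=\coprod_{F\in\Fin}G/F$ and $Y_n:=Y_0^{n+1}$. With the projections as face maps, this is a semisimplicial $G$-set. Its realization $Y$ is a model for $\uE G$, since $Y^H$ is contractible if $Y_0^H$ is nonempty and is empty otherwise. The $d$-skeleton of $Y$ is $Y^{(d)}\simeq\colim_{I^\op}Y_n$. By equivariant cellular approximation there is a $G$-map $\uE G\to Y^{(d)}$.

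Define the functor $N\colon\orb(G)\to\Sp$ by
\[ N:=\lim_{[n]\in I}M[Y_n]. \]
The maps $Y_n\to*$ induce a transformation $M\to N$, and hence a commutative square
\[\begin{tikzcd}
M(\uE G)\ar[r]\ar[d] & M(E_\cF G)\ar[d]\\
N(\uE G)\ar[r] & N(E_\cF G).
\end{tikzcd}\]
It suffices to show that the left map has a left inverse and that the bottom map is an equivalence.

\emph{The left map.} The composite
\[ M|_\cO\to N|_\cO\xrightarrow{\ c\ }\lim_{[n]\in I}\widehat M[Y_n]\simeq\widehat M[Y^{(d)}]\to\widehat M[\uE G] \]
agrees, by naturality of $c$, with $M|_\cO\xrightarrow{c_*}\widehat M[*]\to\widehat M[\uE G]$. It is an equivalence by Lemma~\ref{lem:hat}. So $M|_\cO\to N|_\cO$ has a left inverse, and we take the colimit over $\cO$.

\emph{The bottom map.} The canonical map $N(X)\to\lim_IM[Y_n](X)$ is an equivalence if $X$ is an orbit. Since finite colimits of spectra commute with limits, it is an equivalence for all finite $G$-CW-complexes $X$. In case (a) the limit is finite, and the map is an equivalence for all $X$. Thus, in both cases, it is an equivalence for $X=G/H\times\uE G\simeq G\times_H\uE H$ with $H\in\cF$. By Lemma~\ref{lem:phi}\eqref{it:res} and property (V),
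\[ \cofib\big(N(G/H\times\uE G)\to N(G/H)\big)\simeq\lim_{[n]\in I}\Phi_H(\cC^{Y_n})\simeq0 . \]
As $E_\cF G$ is a colimit of orbits $G/H$ with $H\in\cF$, the map $N(E_\cF G\times\uE G)\to N(E_\cF G)$ is an equivalence. This is the bottom map, because $E_\cF G\times\uE G\simeq\uE G$.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

We take $\cC=\colim_P\Sp^\omega$, so that $\bK_\cC\simeq\bA_P$ by \eqref{eq:A}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Every subgroup of $G$ has property (V) by Corollary~\ref{kor:groups}. Apply case (a) of Theorem~\ref{thm:descent} to the family of all subgroups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vcyc}]
A virtually cyclic group $H$ has property (V) by Corollary~\ref{kor:groups}. A point or the real line is a finite model for $\uE H$. Apply case (b) of Theorem~\ref{thm:descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdc}]
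The finitely generated groups in $\cF$ have property (V) by Proposition~\ref{prop:fibering} applied to the identity map. By Corollary~\ref{kor:local}, so do all groups in $\cF$. Apply case (a) of Theorem~\ref{thm:descent}.
\end{proof}

\end{document}
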